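\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prob}{Problem}
\newtheorem*{delt}{Delta Inequality}
\newtheorem*{deltinf}{Infinitesimal Delta Inequality}
\theoremstyle{remark}
\newtheorem*{rem}{\textbf{Remark}}
\newcommand{\de}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title{\bf Existence of extremal Beltrami coefficients\\ with prescribed modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao showed that a point of the universal Teichm\"uller space can have infinitely many extremal Beltrami coefficients, none of constant modulus. We determine exactly when this happens, on every hyperbolic Riemann surface. Let $k$ be the extremal norm and $U$ the open set on which the extremal mappings do not all agree. Off $U$ the extremal coefficients coincide. On $U$ every measurable function below $k$ and close enough to $k$ is the modulus of an extremal. The infinitesimal class behaves in the same way, with the same $U$. It follows that a class with more than one extremal contains one of landslide type, and that it has either no extremal of constant modulus or continuum many. In the disk we also find all possible sets $U$ and all possible families of extremal sets. This answers several questions of Yao.
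\end{abstract}

\section{Introduction}

Suppose $R=\de/\Gamma$ is a hyperbolic Riemann surface, where $\de$ is the unit disk and $\Gamma$ is a torsion-free Fuchsian group, possibly trivial. Differentials on $R$ are identified with their lifts to $\de$. Let $M(R)$ be the open unit ball in the space of bounded Beltrami differentials on $R$. For $\mu\in M(R)$, let $f^\mu$ be the quasiconformal self-mapping of $\de$ with Beltrami coefficient $\mu$ that fixes $1,i,-1$. The Teichm\"uller class of $\mu$ is
\[
[\mu]_T=\{\nu\in M(R):\ f^\nu=f^\mu\text{ on }\pa\de\}.
\]

Let $A(R)$ be the space of holomorphic quadratic differentials with $\|\vp\|=\iint_R|\vp|<\infty$. Let $N(R)$ be the space of bounded Beltrami differentials $\eta$ with $\iint_R\eta\vp=0$ for all $\vp\in A(R)$. The infinitesimal class of $\mu$ is $[\mu]_B=\mu+N(R)$.

An element of least sup norm in a class is called \emph{extremal}, and $[\mu]^*_T$, $[\mu]^*_B$ denote the sets of extremals. By the Hamilton--Krushkal--Reich--Strebel theorem, $\mu$ is extremal in either class if and only if $\sup_{\|\vp\|=1}\re\iint_R\mu\vp=\|\mu\|_\infty$. Throughout, $\mu$ is extremal, $k=\|\mu\|_\infty\in(0,1)$, and $[\mu]^*$ stands for either $[\mu]^*_T$ or $[\mu]^*_B$. The \emph{extremal set} of $\nu\in[\mu]^*$ is $X[\nu]=\{|\nu|=k\}$. We say that $\nu$ has \emph{constant modulus} if $|\nu|=k$ a.e. Following Li \cite{Li}, $\nu$ is of \emph{landslide type} if $|\nu|\le k-\ep$ a.e.\ on some nonempty open set, for some $\ep>0$.

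Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM} proved that unique extremality in $[\mu]_T$ and in $[\mu]_B$ are equivalent, and that a unique extremal need not have constant modulus. A class with two extremals has infinitely many \cite{St2,EL}. Among them are one of nonconstant modulus \cite{Re3,YQ} and infinitely many that are not of landslide type \cite{Fan,Y2}. For $R=\de$, Yao \cite{Y1} constructed a class with infinitely many extremals and none of constant modulus. He raised the following questions.
\begin{enumerate}
\item[(Q1)] For extremal $\mu$, does $[\mu]_T^*$ contain an element of constant modulus exactly when $[\mu]_B^*$ does? \cite[Problem 1]{Y1}
\item[(Q2)] If there are two extremals and one has constant modulus, do infinitely many have constant modulus? \cite[\S6]{Y1}
\item[(Q3)] If all the extremal sets of a class have the same area, is the extremal unique? \cite[Problem 2]{Y1}
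\item[(Q4)] Must a class with two extremals contain one of landslide type? This is stated as open, for infinitesimal classes, in \cite{Y2,Y3}.
\end{enumerate}

All four have affirmative answers, which come from one theorem. Let $U=U(\mu)\subset R$ be the projection of the $\Gamma$-invariant open set
\[
\{z\in\de:\ f^\nu(z)\ne f^\mu(z)\text{ for some }\nu\in[\mu]_T^*\}.
\]
Thus $U$ consists of the points whose variability set, in the sense of \cite{St2,EL}, is not a single point. It is empty exactly when $\mu$ is uniquely extremal.

\begin{thm}\label{T1}
Let $R$ be any hyperbolic Riemann surface. The following hold for both $[\mu]^*=[\mu]_T^*$ and $[\mu]^*=[\mu]_B^*$.
\begin{enumerate}
\item[\rm(a)] Every $\nu\in[\mu]^*$ equals $\mu$ a.e.\ on $R\setminus U$.
\item[\rm(b)] Suppose $U\neq\emptyset$. There is a continuous function $\omega:U\to(0,k)$ such that, for every measurable $b$ on $U$ with $k-\omega\le b\le k$, continuum many $\nu\in[\mu]^*$ satisfy $|\nu|=b$ a.e.\ on $U$.
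\end{enumerate}
\end{thm}

The second theorem prescribes $U$ and the extremal set outside $U$. Call an open set $\Omega\subset R$ \emph{admissible} if there are compact sets $Q_1\subset Q_2\subset\dots\subset\Omega$ whose interiors cover $\Omega$ and such that each $R\setminus Q_j$ is connected. Recall that $R$ is of \emph{finite analytic type} if it is a compact surface with finitely many points removed.

\begin{thm}\label{T2}
Suppose $R$ is not of finite analytic type. Let $0<k<1$, let $\Omega$ be admissible, and let $E\subset R\setminus\Omega$ be measurable. Then there is an extremal $\mu$ of norm $k$ with $U(\mu)=\Omega$ and $X[\mu]=E$ up to a null set.

For $R=\de$, an open set occurs as $U(\mu)$ if and only if all its components are simply connected, and every such set is admissible.
\end{thm}

Together they give the complete form of the main theorems of \cite{Y1}.

\begin{cor}\label{C1}
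The set $[\mu]^*$ contains an element of constant modulus if and only if $|\mu|=k$ a.e.\ on $R\setminus U$. If the extremal is not unique, there are either no extremals of constant modulus or continuum many, and there are always continuum many of nonconstant modulus. The surface $R$ carries a class with several extremals and none of constant modulus if and only if $R$ is not of finite analytic type.
\end{cor}

\begin{cor}\label{C2}
Some $\nu\in[\mu]^*$ has sup norm less than $k$ on every compact subset of $U$, and no larger open set has this property. In particular, $[\mu]^*$ contains an element of landslide type if and only if it has more than one element. Every variability set is a single point or has nonempty interior.
\end{cor}

These corollaries answer (Q1), (Q2) and (Q4). Question (Q3) is answered in Section \ref{S6}.

\begin{rem}
A remark in the arXiv version of \cite{Y1} reports that Fan and Chen \cite{FC} answered (Q1) negatively. We have not consulted \cite{FC}. As we recall it, its examples are coefficients that are not extremal. Corollary \ref{C1} excludes a counterexample with $\mu$ extremal.
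\end{rem}

Section \ref{S2} recalls the Delta Inequalities and proves the key new estimate, which bounds the displacement of a mapping by its Beltrami coefficient. Section \ref{S3} treats extremal problems with a pointwise bound. In Section \ref{S4} we construct an extremal of landslide type on all of $U$ and compare the two kinds of class. The main results are proved in Section \ref{S5}, and extremal sets are discussed in Section \ref{S6}.

\section{Delta Inequalities}\label{S2}

A \emph{disk in $R$} is the projection of a closed round disk of $\de$ near which the projection is injective. We write $\mu_G=G_{\bar z}/G_z$. A quasiconformal self-mapping of $\de$ is \emph{trivial} for $R$ if it commutes with $\Gamma$ and is the identity on $\pa\de$. We use the following known facts; see \cite{GL} for (F2)--(F4).

\begin{enumerate}
\item[(F1)] A sequence of $K$-quasiconformal self-mappings of $\de$ with the same boundary values has a subsequence $f_j$ converging uniformly to a $K$-quasiconformal mapping $f$. Moreover $|\mu_f|\le\limsup|\mu_{f_j}|$ a.e.\ \cite{St1}.
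\item[(F2)] (Main inequality of Reich and Strebel.) If $G$ is trivial, $\sigma=\mu_G$ and $\vp\in A(R)$, then
\[
\iint_R\frac{\re(\sigma\vp)+|\sigma|^2|\vp|}{1-|\sigma|^2}\ge0 .
\]
\item[(F3)] (Fundamental inequality.) If $k_0$ is the least norm in $[\nu]_T$, then
\[
\frac{1+k_0}{1-k_0}\le\sup_{\|\vp\|=1}\iint_R\frac{(1+|\nu|^2)|\vp|+2\re(\nu\vp)}{1-|\nu|^2}.
\]
\item[(F4)] If $\eta\in N(R)$, there are trivial mappings $G_t$ with $\|\mu_{G_t}-t\eta\|_\infty=O(t^2)$ as $t\to0$.
\item[(F5)] (Hahn--Banach.) Let $\lambda_0$ be a bounded Beltrami differential and $c\ge0$ a bounded measurable function. If $\re\iint_R\lambda_0\vp\le\iint_Rc|\vp|$ for all $\vp\in A(R)$, then some $\lambda\in\lambda_0+N(R)$ satisfies $|\lambda|\le c$.
\end{enumerate}

For $\eta\in N(R)$ put $F_\eta(z)=-\frac1\pi\iint_\de\eta(\zeta)(\zeta-z)^{-1}$. Poincar\'e series show that the lift of $\eta$ lies in $N(\de)$, so $F_\eta=0$ outside $\de$. Hence $F_\eta$ is the unique continuous function on $\ov\de$ that vanishes on $\pa\de$ and has $\bar z$-derivative $\eta$. By this uniqueness it transforms as a vector field under automorphisms of $\de$, and so it descends to $R$. The bound $|F_\eta(0)|\le2\|\eta\|_\infty$ then gives
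\begin{equation}\label{bound}
|F_\eta(z)|\le2\|\eta\|_\infty(1-|z|^2).
\end{equation}

Put $\delta(\vp)=k\|\vp\|-\re\iint_R\mu\vp$. The next two inequalities are in \cite{BLMM}.

\begin{delt}
If $\nu\in[\mu]_T^*$ and $G=(f^\nu)^{-1}\circ f^\mu$, then $\iint_R|\mu_G|^2|\vp|\le C(k)\,\delta(\vp)$ for all $\vp\in A(R)$.
\end{delt}

\begin{deltinf}
If $\eta\in N(R)$ and $\|\mu+\eta\|_\infty\le k$, then $\iint_R|\eta|^2|\vp|\le8k\,\delta(\vp)$ for all $\vp\in A(R)$.
\end{deltinf}

The weights $|\mu_G|^2$ and $|\eta|^2$ are only measurable, and need not be bounded below on any open set. We shall replace them by continuous weights. The proof removes a factor $e^u$, as in the similarity principle of Bers and Vekua. The idea of doing so only where $|F_{\bar z}|$ is small compared with $|F|$ comes from Volberg's work on almost analytic functions; see \cite{BV}.

\begin{lem}\label{L1}
Given $p>2$ and $M$, there are $n\in\mathbb N$ and $C$ with the following property. Let $F\in W^{1,p}(\mathbb C)$ be continuous and vanish outside $\de$. Suppose $|F_{\bar z}|\le wh$ in $\de$, where $0\le w\le1$, $h\ge1$ and $\|h\|_{L^p(\de)}\le M$. Then
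\[
\iint_\de|F|^n|\vp|\le C\iint_\de w^2(1-|z|)^2|\vp|
\]
for every holomorphic $\vp$ with $\iint_\de(1-|z|)^2|\vp|<\infty$.
\end{lem}

\begin{proof}
All constants depend only on $p$ and $M$. As the Cauchy transform of $F_{\bar z}$, the function $F$ is H\"older continuous with exponent $\alpha=1-2/p$. So $|F|\le C(1-|z|)^\alpha$ in $\de$.

Fix $\ep>0$ with $q=p/(1+\ep)>2$. Let
\[
Y=\{z\in\de:\ F\ne0,\ |F_{\bar z}|\le h^{1+\ep}|F|\},
\]
and put $a=F_{\bar z}/F$ on $Y$ and $a=0$ elsewhere. Then $\|a\|_q\le M^{1+\ep}$. Hence the Cauchy transform $u$ of $a$ is continuous, belongs to $W^{1,q}_{\rm loc}$, and satisfies $u_{\bar z}=a$ and $|u|\le C$.

Choose integers $m\ge1/\ep$ and $l\ge3/\alpha$. Put $n=m+l+1$ and $H=(Fe^{-u})^n$. Then $|H|\le C(1-|z|)^3$ and
\[
H_{\bar z}=ne^{-nu}F^{n-1}(F_{\bar z}-aF).
\]
This vanishes on $Y$ and where $F=0$. At the remaining points $h^{1+\ep}|F|<|F_{\bar z}|\le wh$, so $|F|\le wh^{-\ep}$. Therefore, a.e.\ in $\de$,
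\[
|H_{\bar z}|\le C|F|^l(wh^{-\ep})^m\,wh\le C(1-|z|)^3w^2 .
\]

Let $\rho$ be a smooth cutoff with $0\le\rho\le1$ and $|\nabla\rho|\le C/r$, equal to $1$ for $|z|\le1-2r$ and to $0$ for $|z|\ge1-r$. By the Cauchy--Pompeiu formula, a Sobolev function $V$ with compact support in $\de$ satisfies $\|V\|_1\le2\|V_{\bar z}\|_1$. With $V=\rho H\vp$ we get
\[
\iint_\de\rho|H||\vp|\le C\iint_\de w^2(1-|z|)^3|\vp|+C\iint_{|z|>1-2r}(1-|z|)^2|\vp|.
\]
Let $r\to0$ and use $|F|^n\le C|H|$.
\end{proof}

In the next lemma the integrals on the left are over the whole covering disk.

\begin{lem}[Displacement inequality]\label{L2}
Given $K\ge1$, there are $n=n(K)$ and $C=C(K,\Gamma)$ such that
\begin{equation}\label{disp}
\iint_\de|G(z)-z|^n|\vp|\le C\iint_R|\mu_G|^2|\vp|
\end{equation}
for every trivial $K$-quasiconformal $G$ and every $\vp\in A(R)$. Likewise there are $n$ and $C=C(\Gamma)$ such that $\iint_\de|F_\eta|^n|\vp|\le C\iint_R|\eta|^2|\vp|$ whenever $\eta\in N(R)$ and $\|\eta\|_\infty\le2$.
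\end{lem}

\begin{proof}
Let $d$ be the hyperbolic distance of curvature $-1$. Then $1-|\gamma z|\le2e^{-d(\gamma^{-1}0,z)}$ for $\gamma\in\Gamma$. The points of the orbit $\Gamma0$ are centers of disjoint hyperbolic disks of one fixed radius, and $e^{-2d(\cdot,z)}$ has a finite hyperbolic area integral, independent of $z$. Hence $\sum_\gamma(1-|\gamma z|)^2\le C(\Gamma)$ for all $z$. Summing over the translates of a fundamental domain gives
\[
\iint_\de w^2(1-|z|)^2|\vp|\le C(\Gamma)\iint_Rw^2|\vp|
\]
for every bounded $\Gamma$-invariant function $w$.

Extend $G$ to $\mathbb C$ by the identity. By Bojarski's theorem \cite{AIM}, $\|G_z\|_{L^p(\de)}\le C(K)$ for some $p=p(K)>2$. Apply Lemma \ref{L1} with $F=G-z$, $w=|\mu_G|$ and $h=1+|G_z|$. For the second statement take $F=F_\eta$, $w=|\eta|/2$, $h=2$ and $p=4$.
\end{proof}

\section{Some preparations}\label{S3}

In this section $b$ is a measurable function with $\beta\le b\le1-\beta$ for some $\beta>0$. Call $\nu\in M(R)$ \emph{$b$-minimal} if $|\nu|\le b$ and no $\chi\in[\nu]_T$ satisfies $\operatorname{ess\,sup}(|\chi|-b)<0$. The next lemma is the Hamilton--Krushkal argument with a pointwise bound. Such problems go back to Reich \cite{Re1}.

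\begin{lem}\label{L3}
Let $\nu$ be $b$-minimal, and let $g:R\to S$ be the mapping induced by $f^\nu$. There are $\vp_j\in A(S)$ with $\|\vp_j\|=1$ and numbers $\ep_j\to0$ with the following property. If $m_j$ is the pullback by $g$ of the probability measure $|\vp_j|\,dx\,dy$, then
\begin{equation}\label{min1}
\int_R(b-|\nu|)\,dm_j\to0,
\end{equation}
and every $\chi\in[\nu]_T$ with $\|\chi\|_\infty\le1-\beta$ satisfies
\begin{equation}\label{min2}
\int_R\frac{b^2-|\chi|^2+\frac{1-b}{1+b}|\chi-\nu|^2}{b(1-|\chi|^2)}\,dm_j\le\ep_j .
\end{equation}
\end{lem}

\begin{proof}
Transport everything to $S$ without changing notation. That is, replace $b$ by $b\circ g^{-1}$, and each Beltrami differential $\chi$, including $\nu$, by $(\chi g_z/\ov{g_z})\circ g^{-1}$. The members $\chi$ of $[\nu]_T$ then correspond to the coefficients $\sigma$ of the trivial mappings for $S$, through
\[
\sigma=\frac{\chi-\nu}{1-\bar\nu\chi},\qquad \chi=\frac{\nu+\sigma}{1+\bar\nu\sigma}.
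\]

We claim that
\begin{equation}\label{inf}
\inf_{\|\vp\|=1}\iint_S\frac{b|\vp|-\re(\nu\vp)}{1-|\nu|^2}=0 .
\end{equation}
The integrand is nonnegative. Suppose the infimum is at least $\ep$, where $0<\ep<\beta$. By (F5) there is $\lambda$ with
\[
|\lambda|\le\frac b{1-|\nu|^2}-\ep,\qquad \eta=\lambda-\frac{\nu}{1-|\nu|^2}\in N(S).
\]
The trivial mappings in (F4) give members
\[
\chi_t=\nu+t(1-|\nu|^2)\eta+O(t^2)=(1-t)\nu+t(1-|\nu|^2)\lambda+O(t^2)
\]
of $[\nu]_T$. For small $t>0$ we have $|\chi_t|\le b-t\ep(1-|\nu|^2)+O(t^2)$, contrary to $b$-minimality. This proves \eqref{inf}.

Take a minimizing sequence $\vp_j$ and put $u_j=\vp_j/|\vp_j|$. Then $\int(b-\re(\nu u_j))\,dm_j\to0$, which gives \eqref{min1}. Since $|\nu u_j-b|^2\le2b(b-\re(\nu u_j))$, we also have
\begin{equation}\label{align}
\int|\nu u_j-b|\,dm_j\to0 .
\end{equation}

Define $\Phi(\zeta,\xi)=(\re s+|s|^2)/(1-|s|^2)$, where $s=(\zeta-\xi)/(1-\bar\xi\zeta)$. By (F2), $\int\Phi(\chi u_j,\nu u_j)\,dm_j\ge0$. The function $\Phi$ is Lipschitz on $|\zeta|,|\xi|\le1-\beta$. A direct computation, using $2b\re\zeta=|\zeta|^2+b^2-|\zeta-b|^2$, gives
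\[
-2\Phi(\zeta,b)=\frac{b^2-|\zeta|^2+\frac{1-b}{1+b}|\zeta-b|^2}{b(1-|\zeta|^2)} .
\]
By \eqref{align} we may replace $\Phi(\chi u_j,\nu u_j)$ by $\Phi(\chi u_j,b)$, and then $|\chi u_j-b|^2$ by $|\chi-\nu|^2$. The errors in the integral tend to $0$ uniformly in $\chi$. This proves \eqref{min2}.
\end{proof}

The next lemma adapts Strebel's point shift construction \cite{St2} to a variable bound.

\begin{lem}\label{L4}
Let $R=\de$, and suppose $|\nu|\le b-\ep$ for some $\ep>0$. Then each of $[\nu]_T$ and $[\nu]_B$ contains continuum many $\chi$ with $|\chi|=b$ a.e.
\end{lem}

\begin{proof}
(1) Let $V=\{f^\chi(0):\chi\in[\nu]_T,\ |\chi|\le b\}$. By (F1), $V$ is a compact subset of $\de$. If $\chi\in[\nu]_T$ and $\operatorname{ess\,sup}(|\chi|-b)<0$, then $f^\chi(0)$ is interior to $V$: compose $f^\chi$ with compactly supported diffeomorphisms that are $C^1$-close to the identity. In particular $V$ has interior points, so $\pa V$ has the cardinality of the continuum.

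Fix $a\in\pa V$ and choose $\chi\in[\nu]_T$ with $|\chi|\le b$ and $f^\chi(0)=a$. It suffices to show that $|\chi|=b$ a.e. On the surface $\de\setminus\{0\}$, the Teichm\"uller class of $\chi$ consists of all $\chi'\in[\nu]_T$ with $f^{\chi'}(0)=a$. (By Alexander's trick, any two such mappings are homotopic relative to $\pa\de\cup\{0\}$.) Since $a$ is not interior to $V$, the coefficient $\chi$ is $b$-minimal on $\de\setminus\{0\}$.

Let $\Psi$ be a compactly supported diffeomorphism of $\de$ taking $f^\nu(0)$ to $a$, and let $\chi'$ be the coefficient of $\Psi\circ f^\nu$. Decrease $\beta$ so that $\|\chi'\|_\infty\le1-\beta$. Lemma \ref{L3}, applied to $\chi$, gives $\vp_j\in A(\de\setminus\{a\})$ and measures $m_j$. Use $\chi'$ as the competitor in \eqref{min2}. Outside a compact set $L\subset\de$ we have $\chi'=\nu$, so the integrand is at least $\ep^2$ there. It is bounded on $L$. Hence $\liminf m_j(L)>0$.

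The functions $(z-a)\vp_j$ are holomorphic in $\de$ and bounded in $L^1$. So a subsequence of $\vp_j$ converges to a meromorphic $\vp$, pointwise off $a$ and in $L^1$ on compact subsets of $\de$. Since $\liminf m_j(L)>0$, we have $\vp\not\equiv0$. Now \eqref{min1} and Fatou's lemma give $|\chi|=b$ a.e.

(2) For $a\in\de$, minimize $\iint_\de(b|\vp|-\re(\nu\vp))$ over $\vp\in(z-a)^{-1}+A(\de)$. The integrand is at least $\ep|\vp|$. By a normal family argument and Fatou's lemma, the minimum is attained at some $\vp_a$. Differentiating in the directions $\psi$ and $i\psi$, for $\psi\in A(\de)$, shows that $b\,\ov{\vp_a}/|\vp_a|\in[\nu]_B$. If two points $a,a'$ gave the same coefficient, then $\vp_a/\vp_{a'}$ would be positive a.e., hence constant. Comparing poles gives $a=a'$.
\end{proof}

\section{The landslide construction and its applications}\label{S4}

Put $\kappa=\frac12\min(k,1-k)$.

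\begin{prop}\label{P1}
There are a continuous function $\omega_0:R\to[0,\kappa]$, positive exactly on $U$, and $\nu_0\in[\mu]_T$ with $|\nu_0|\le k-\omega_0$ a.e.
\end{prop}

\begin{proof}
Let $n$ be the exponent in \eqref{disp} for $K=\bigl(\frac{1+k+\kappa}{1-k-\kappa}\bigr)^2$. Choose $\chi_1,\chi_2,\ldots\in[\mu]_T^*$ so that the $f^{\chi_i}$ are dense among the extremal mappings in the uniform norm. Define
\[
W=\sum_{i\ge1}2^{-i}|f^{\chi_i}-f^\mu|^n,\qquad \omega_0(z)=\ep\sup_{\gamma\in\Gamma}W(\gamma z).
\]
Here $\ep>0$ satisfies $\ep\sup W\le\kappa$ and one more condition given below. The function $W$ is continuous on $\ov\de$, hence uniformly continuous in the hyperbolic metric. So $\omega_0$ is a continuous function on $R$, and it is positive exactly on $U$.

Let $t_0$ be the infimum of those $t$ for which some $\chi\in[\mu]_T$ has $|\chi|\le k-\omega_0+t$. Taking $\chi=\mu$ shows that $t_0\le\kappa$. If $t_0\le0$, then (F1) gives the required $\nu_0$. Suppose that $t_0>0$, and put $b=k-\omega_0+t_0$. Then $k-\kappa\le b\le k+\kappa$, and (F1) gives a $b$-minimal $\nu\in[\mu]_T$. Apply Lemma \ref{L3} with $\beta=\kappa$, and put
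\[
I_j=\sup_{\chi\in[\mu]_T^*}\int_R|\chi-\nu|^2\,dm_j .
\]
The function $x\mapsto(b^2-x)/(1-x)$ is decreasing on $[0,1)$. So for $\chi\in[\mu]^*_T$,
\[
\frac{b^2-|\chi|^2}{b(1-|\chi|^2)}\ge\frac{b^2-k^2}{b(1-k^2)}=(t_0-\omega_0)\,\frac{b+k}{b(1-k^2)} .
\]
The last factor lies between positive constants depending only on $k$. Hence \eqref{min2} gives
\begin{equation}\label{upper}
t_0+I_j\le C_1\int_R\omega_0\,dm_j+o(1),\qquad C_1=C_1(k).
\end{equation}

Now apply Lemma \ref{L2} on $S$ to $G=f^\chi\circ(f^\nu)^{-1}$, where $\chi\in[\mu]^*_T$. The group of $S$ is $f^\mu\Gamma(f^\mu)^{-1}$, which depends only on $[\mu]_T$. Also $|\mu_G|\circ f^\nu\le|\chi-\nu|/(1-k)$. Writing $m_j$ also for its lift to $\de$, we obtain
\[
\int_\de|f^\chi-f^\nu|^n\,dm_j\le CI_j .
\]
Use this for $\chi=\chi_i$ and for $\chi=\mu$. The triangle inequality gives $\int_\de W\,dm_j\le C_2I_j$, where $C_2$ does not depend on $\ep$ or $\nu$. Since $\omega_0\le\ep\sum_\gamma W\circ\gamma$, it follows that
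\[
\int_R\omega_0\,dm_j\le\ep\int_\de W\,dm_j\le\ep C_2I_j .
\]
The remaining condition on $\ep$ is $\ep C_1C_2\le1$. Then \eqref{upper} gives $t_0\le o(1)$, a contradiction.
\end{proof}

For the landslide set of an infinitesimal class, the analogue of the next lemma is in \cite{Y2}.

\begin{lem}\label{L5}
If $J\subset R$ is a closed topological disk with $\pa J\subset U$, then $J\subset U$.
\end{lem}

\begin{proof}
Lift a small neighborhood of $J$ injectively to $\de$, and let $f=f^{\nu_0}$. On a neighborhood $P$ of $\pa J$ we have $|\nu_0|\le k-\ep$ for some $\ep>0$. Choose a smooth function $\rho$, equal to $1$ on $f(J)$ and supported close to $f(J)$, whose gradient is supported in $f(P)$. For small $t>0$, extend $w\mapsto w+t\rho(w)$ equivariantly to a trivial mapping $\Psi$ for the image surface. Its coefficient is $O(t)$ and vanishes off the translates of $f(P)$. So $\Psi\circ f$ is extremal, and it differs from $f$ at every point of $J$.
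\end{proof}

The following is a local form of the Equivalence Theorem of \cite{BLMM}.

\begin{prop}\label{P2}
For $x\in R$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $x\in U$;
\item[\rm(ii)] there are a disk $D$ centered at $x$ and a constant $C$ such that $\iint_D|\vp|\le C\delta(\vp)$ for all $\vp\in A(R)$;
\item[\rm(iii)] $F_\eta(x)\neq0$ for some $\eta\in N(R)$ with $\|\mu+\eta\|_\infty\le k$.
\end{enumerate}
Moreover, Proposition \ref{P1} holds with $[\mu]_B$ in place of $[\mu]_T$.
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). For some $\nu\in[\mu]_T^*$, the trivial mapping $G=(f^\nu)^{-1}\circ f^\mu$ moves a lift of $x$. So $|G(z)-z|$ is bounded below near that lift. Combine Lemma \ref{L2} with the Delta Inequality.

(iii)$\Rightarrow$(ii). Argue in the same way with $F_\eta$ and the Infinitesimal Delta Inequality.

(ii)$\Rightarrow$(iii). By (F5) there is $\eta_1\in N(R)$ with $|\mu+\eta_1|\le k-c\mathbf 1_D$ for some $c>0$. Take a smooth vector field supported in the interior of $D$ and nonzero at $x$, whose $\bar\pa$-derivative $\eta_2$ satisfies $|\eta_2|\le c$. Then $\eta_2\in N(R)$, and $F_{\eta_2}$ is this vector field. One of $\eta_1$ and $\eta_1+\eta_2$ satisfies (iii).

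(ii)$\Rightarrow$(i). Call $x$ a \emph{pole point} if $\mu=k\bar\vp/|\vp|$ a.e.\ near $x$, for some locally defined meromorphic $\vp$ with a pole at $x$. Such a $\vp$ is determined locally up to a positive constant factor, so pole points are isolated. We shall show that a point which satisfies (ii) and is not in $U$ is a pole point. This suffices. Indeed, the set defined by (ii) is open, so a small circle around such a point would lie in $U$, contradicting Lemma \ref{L5}.

So let $x\notin U$ satisfy (ii), and put $R'=R\setminus\{x\}$. Let $f:R\to S$ be induced by $f^\mu$. In a coordinate near $f(x)$, put $\Psi_t(w)=w+t\rho(w)$, where $\rho$ is smooth, supported in the interior of $f(D)$, and $\rho(f(x))=1$. For small $t>0$ let $\mu_t$ be the coefficient of $\Psi_t\circ f$. Then $\mu_t\in[\mu]_T$ and $|\mu_t-\mu|\le Ct\mathbf 1_D$.

If $\nu$ is Teichm\"uller equivalent to $\mu_t$ on $R'$, then $\nu\in[\mu]_T$, and $f^\nu=f^{\mu_t}\ne f^\mu$ at the lifts of $x$. Since $x\notin U$, this forces $\|\nu\|_\infty>k$. Thus the least norm in the class of $\mu_t$ on $R'$, which is attained, exceeds $k$. Define $\delta$ on $A(R')$ by the same formula as before. We have the pointwise bound
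\[
\frac{(1+|\mu|^2)|\vp|+2\re(\mu\vp)}{1-|\mu|^2}\le\frac{1+k}{1-k}|\vp|-\frac{2\,(k|\vp|-\re(\mu\vp))}{1-k^2},
\]
and replacing $\mu$ by $\mu_t$ changes the left side by at most $Ct\mathbf 1_D|\vp|$. So (F3) on $R'$ gives a nonzero $\vp_t\in A(R')$ with
\begin{equation}\label{shift}
\delta(\vp_t)\le Ct\iint_D|\vp_t| .
\end{equation}

An element $\vp$ of $A(R')$ has at most a simple pole at $x$. Let $r(\vp)$ be its residue in the coordinate of $D$. Fix $\psi\in A(R')$ with residue $1$, or take $\psi=0$ if there is none. Applying (ii) to $\vp-r(\vp)\psi\in A(R)$ gives
\[
\iint_D|\vp|\le C\bigl(\delta(\vp)+|r(\vp)|\bigr).
\]
Together with \eqref{shift}, this shows that $\iint_D|\vp_t|\le C|r(\vp_t)|$ for small $t$. In particular $r(\vp_t)\ne0$. Multiply $\vp_t$ by a positive constant so that $|r(\vp_t)|=1$. Then $\vp_t$ is bounded in $L^1(D)$, and $\delta(\vp_t)\to0$ as $t\to0$. Along a subsequence, $\vp_t$ converges inside $D$ to a meromorphic $\vp$ with a simple pole at $x$. By Fatou's lemma, $k|\vp|=\re(\mu\vp)$ a.e.\ in $D$. So $x$ is a pole point.

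For the last assertion, choose countably many disks $D_i\subset U$ $(i\ge1)$ whose interiors cover $U$ and which satisfy (ii) with constants $C_i$. Let $\rho_i:R\to[0,1]$ be continuous and positive exactly in the interior of $D_i$. Then $\omega_0=\sum_i2^{-i}\min(\kappa,1/C_i)\rho_i$ satisfies $\iint_R\omega_0|\vp|\le\delta(\vp)$. Apply (F5) with $c=k-\omega_0$.
\end{proof}

\section{Proof of the main results}\label{S5}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(a) The derivatives of a Sobolev function vanish a.e.\ on its zero set. For $\nu\in[\mu]_T^*$, apply this to $f^\nu-f^\mu$. For $\nu\in[\mu]_B^*$, apply it to $F_{\nu-\mu}$, which vanishes off $U$ by Proposition \ref{P2}.

(b) Take $\omega_0$ and $\nu_0$ from Proposition \ref{P1} or \ref{P2}, according to the class, and put $\omega=\omega_0/2$ on $U$. Let $k-\omega\le b\le k$. By Vitali's theorem, there are disjoint disks $D_1,D_2,\ldots\subset U$ that cover almost all of $U$. (Such coverings are used on landslide sets in \cite{Y2}.) On $D_i$ we have $|\nu_0|\le b-\min_{D_i}\omega$, so Lemma \ref{L4} applies there.

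In the infinitesimal case we get $\chi_i$ on $D_i$ with $|\chi_i|=b$ a.e., infinitesimally equivalent on $D_i$ to $\nu_0$. Put $\nu=\chi_i$ on $D_i$ and $\nu=\nu_0$ elsewhere. Summing over $i$ gives $\iint_R(\nu-\nu_0)\vp=0$ for all $\vp\in A(R)$.

In the Teichm\"uller case, Lemma \ref{L4} and the Riemann mapping theorem give a quasiconformal mapping of a lift of $D_i$ onto its image under $f^{\nu_0}$. It agrees with $f^{\nu_0}$ on the boundary circle, and its coefficient has modulus $b$ a.e. Transfer it equivariantly to the other lifts of $D_i$. Now replace $f^{\nu_0}$ by these mappings, one lifted disk at a time. Circles are removable, so each step gives a $\frac{1+k}{1-k}$-quasiconformal mapping with the same values on $\pa\de$. The resulting sequence is eventually constant at each point. By (F1) its limit is an equivariant $\frac{1+k}{1-k}$-quasiconformal mapping $f^\nu$ with $\nu\in[\mu]_T$.

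In both cases $\|\nu\|_\infty\le k$, so $\nu$ is extremal, and $|\nu|=b$ a.e.\ on $U$. There are continuum many choices on $D_1$. \qed

\medskip
For Theorem \ref{T2} we need a substitute for Runge's theorem in $A(R)$.

\begin{lem}\label{L6}
Suppose $R$ is not of finite analytic type. Let $L\subset R$ be compact with connected complement, and let $D$ be a disk disjoint from $L$. For each $\ep>0$ there is $\vp\in A(R)$ with $\iint_D|\vp|\ge1$ and $\iint_L|\vp|\le\ep$.
\end{lem}

\begin{proof}
Otherwise $\iint_D|\vp|\le C\iint_L|\vp|$ for all $\vp\in A(R)$. By (F5) there is then $\eta\in N(R)$, supported on $L\cup D$, that equals $1$ in the coordinate of $D$. The vector field $F=F_\eta$ is holomorphic on the connected open set $R\setminus(L\cup D)$. It is not identically zero there, because $\oint_{\pa D}F\,dz=2i\iint_Ddx\,dy\neq0$.

Choose a compact neighborhood $L'$ of $L\cup D$ with no zero of $F$ on its boundary. Let $R'$ be $R$ with the discrete set of zeros of $F$ outside $L'$ removed. Extend the flat metric $|dz|/|F|$ from $R'\setminus L'$ to a smooth conformal metric on $R'$. By \eqref{bound} this metric dominates a multiple of the hyperbolic metric of $R$, and each removed zero is at infinite distance. So the metric is complete, and its curvature has compact support.

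By Huber's theorem \cite{Hu}, a Riemann surface with a complete conformal metric of integrable curvature is of finite analytic type. Hence $R'$, and therefore $R$, is of finite analytic type, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
The induction follows the pattern of the constructions in \cite{BLMM,Re2,Y1}. Proposition \ref{P2} allows us to deal with one point at each step.

Let $Z=R\setminus\Omega$. If $Z\ne\emptyset$, choose a sequence $x_j\in Z$ in which each point of a countable dense subset of $Z$ occurs infinitely often. If $Z=\emptyset$, choose any $x_j\notin Q_j$. Fix a finite measure $m$ on $R$ with the same null sets as area. Start with a Beltrami differential $\mu_0$ such that $|\mu_0|=k\mathbf 1_E$.

At step $j\ge1$, use Vitali's theorem to add to $Q_j$ finitely many disjoint disks in $R\setminus(Q_j\cup\{x_j\})$, so that the resulting compact set $L_j$ satisfies
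\[
m(R\setminus L_j)\le2^{-j},\qquad \iint_{R\setminus L_j}|\vp_i|\le2^{-j}\quad(1\le i<j).
\]
Its complement is connected. Let $D_j$ be a disk centered at $x_j$, disjoint from $L_j$ and of hyperbolic diameter at most $1/j$. Lemma \ref{L6} gives $\vp_j\in A(R)$ with
\[
\iint_{D_j}|\vp_j|\ge1,\qquad\iint_{L_j}|\vp_j|\le2^{-j}.
\]
Choose $\ep_j\in(0,k)$ with $\ep_j\|\vp_j\|\le2^{-j}$, and set
\[
\mu_j=\begin{cases}\mu_{j-1}&\text{on }L_j,\\
(k-\ep_j\mathbf 1_{R\setminus E})\,\ov{\vp_j}/|\vp_j|&\text{on }R\setminus L_j.\end{cases}
\]

By the Borel--Cantelli lemma, $\mu_j$ is eventually constant at almost every point. Its limit $\mu$ has $|\mu|=k$ a.e.\ on $E$ and $|\mu|<k$ a.e.\ off $E$. Since $\mu=\mu_j$ on $\bigcap_{i>j}L_i$, we have
\[
k\|\vp_j\|-\re\iint_R\mu\vp_j\le2\iint_{L_j}|\vp_j|+\ep_j\|\vp_j\|+2\sum_{i>j}\iint_{R\setminus L_i}|\vp_j|\le5\cdot2^{-j}.
\]
As $\|\vp_j\|\ge1$, it follows that $\|\mu\|_\infty=k$, that $\mu$ is extremal, and that $\delta(\vp_j)\to0$.

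On $Q_j$ we have $\mu=\mu_{j-1}$, and $Q_j\cap E=\emptyset$. So $|\mu|\le k-c_j$ on $Q_j$ for some $c_j>0$, and $\delta(\vp)\ge c_j\iint_{Q_j}|\vp|$. Proposition \ref{P2} gives $\Omega\subset U$. If $x$ belongs to the chosen dense subset of $Z$, then every disk centered at $x$ contains $D_j$ for infinitely many $j$. So (ii) fails at $x$, and $x\notin U$. Since $U$ is open, $U\cap Z=\emptyset$. Thus $U=\Omega$.

Finally let $R=\de$. By Lemma \ref{L5}, the components of $U(\mu)$ are always simply connected. Conversely, if the components of an open set $\Omega\subset\de$ are simply connected, then $\hat{\mathbb C}\setminus\Omega$ is connected. So filling in the bounded complementary components of a compact subset of $\Omega$ again gives a compact subset of $\Omega$, whose complement in $\de$ is connected. Applying this to an exhaustion of $\Omega$ shows that $\Omega$ is admissible. \qed

\medskip
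\noindent\textbf{Proof of Corollary \ref{C1}.}
The first two assertions follow from Theorem \ref{T1} with $b=k$ and $b=k-\omega$. On a surface of finite analytic type, extremals are unique by Teichm\"uller's theorem and its infinitesimal version. On any other surface, apply Theorem \ref{T2} with $\Omega$ the interior of a disk and $E=\emptyset$. The extremal is then not unique, and every extremal satisfies $|\nu|<k$ a.e.\ outside $\Omega$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C2}.}
The coefficient $\nu_0$ of Proposition \ref{P1} or \ref{P2} has the stated property. Conversely, suppose an extremal $\nu$ satisfies $|\nu|\le k-\ep$ on a disk $D$ centered at $x$. In the infinitesimal case $\delta(\vp)\ge\ep\iint_D|\vp|$, so $x\in U$ by Proposition \ref{P2}. In the Teichm\"uller case, compose $f^\nu$ with trivial mappings that are $C^1$-close to the identity and supported over the image of $D$. This gives extremal mappings whose values at a lift $z$ of $x$ fill a neighborhood of $f^\nu(z)$. Hence $x\in U$. Taking $\nu=\nu_0$ also proves the assertion about variability sets. \qed

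\section{On the measure of extremal sets}\label{S6}

Yao \cite[Corollary 3]{Y1} showed that, given $0\le s<t\le\pi$, there is a class in the disk with infinitely many extremals, all of whose extremal sets have area between $s$ and $t$. We can now describe the extremal sets of every class. Write $\mes$ for Lebesgue measure in $\de$.

\begin{cor}\label{C3}
Up to null sets, the extremal sets of the members of $[\mu]^*$ are exactly the sets $(X[\mu]\setminus U)\cup E'$, where $E'\subset U$ is measurable. For $R=\de$, their areas fill the closed interval $[s,t]$, where
\[
s=\mes(X[\mu]\setminus U),\qquad t=s+\mes(U).
\]
Thus all the areas are equal if and only if the extremal is unique. Every interval $[s,t]$ with $0\le s\le t\le\pi$ occurs, for every $k\in(0,1)$.
\end{cor}

\begin{proof}
By Theorem \ref{T1}(a), every extremal set has the stated form. Given $E'$, apply Theorem \ref{T1}(b) with $b=k-\omega\mathbf 1_{U\setminus E'}$. This gives the interval $[s,t]$. It reduces to a point only if the open set $U$ is empty. To realize a given interval, apply Theorem \ref{T2} with $\Omega=\{\pi|z|^2<t-s\}$ and any $E\subset\de\setminus\Omega$ of area $s$.
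\end{proof}

This answers (Q3). For the disk, Theorem \ref{T2} and Corollary \ref{C3} determine all possible sets $U$ and all possible families of extremal sets. On other surfaces Theorem \ref{T2} gives only a sufficient condition on $U$, and we leave the following open.

\begin{prob}
Which open subsets of a given hyperbolic Riemann surface occur as $U(\mu)$?
\end{prob}

\end{document}
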